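# The Quantum Paldus Transform in Optimal Depth: Circuits, Lower Bounds and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Paldus transform maps the occupation basis of $d$ spatial orbitals to the spin-adapted Gelfand–Tsetlin basis. We implement it with worst-case error $\varepsilon$ by a unitary Clifford+$T$ circuit of depth $\mathcal O(\log(d/\varepsilon))$ with $d\,\mathrm{polylog}(d/\varepsilon)$ gates. For constant or inverse-polynomial error this depth is optimal. The same bounds hold for the qubit Schur transform, for which the best previous depth was polylogarithmic. The construction gauges the $SU(2)$ symmetry, which turns every Gelfand–Tsetlin state into a product of small states. Its only long-range operations are classical prefix computations. We also show that the transform can evaluate any $\mathsf{NC}^1$ function, which is an obstacle to constant depth even when fan-out is free.

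## I. Introduction

Symmetry-adapted changes of basis are a standard component of quantum algorithms. The best known is the Schur transform of Bacon, Chuang and Harrow [1]. Burkat and Fitzpatrick [2] introduced its counterpart for electrons in second quantisation, the *quantum Paldus transform*. It realises the decomposition

$$\bigwedge(\mathbb C^d\otimes\mathbb C^2)\cong\bigoplus_{N,S}W^{U(d)}_{N,S}\otimes W^{SU(2)}_S$$

by writing the particle number $N$, spin $S$, projection $M$ and step vector $\mathbf d$ into separate registers. The transform block-diagonalises spin-free Hamiltonians, and its inverse is used to prepare spin-adapted states [2, 3].

The circuits of [1, 2] couple one site at a time, so their depth is at least linear. Prakash, Sureshbabu, Buts and Chakrabarti [4, Theorem 7.11] recently parallelised the qubit Schur transform. They use $\mathcal O(\log d)$ layers of large-spin Clebsch–Gordan transforms, each of polylogarithmic depth, together with arithmetic of depth $\mathcal O(\log^2d)$. The generic parallelisation of Nehoran, Slote and Yuen [5] can shorten each layer, at a polynomial cost in size. It leaves the number of layers unchanged, so this route gives depth of order $\log^2 d$.

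We remove the layers. We place an $SU(2)$-valued register, called a *link*, after each orbital, and rotate all the preceding orbitals by its value. The spin of those orbitals can then be read from the link alone. In the Fourier basis of the links, each Gelfand–Tsetlin (GT) state becomes a product state. The rotations can all be applied at once, because their products can be computed classically.

Several ingredients come from earlier work. One link performs generalised phase estimation [6], and a chain of links is a gauging map [7]. Our disentangling step is a coherent reversal of the fusion protocols for symmetric matrix product states [8]. We store a link in four oscillators, using a correspondence with harmonics on $S^3$ that is also discussed in [4]. The rotations are multiplied using the on-line arithmetic of Trivedi and Ercegovac [9].

### A. Summary of Results and Outline

Throughout, $d\ge2$, $0<\varepsilon\le1/4$ and $b=\lceil\log_2(d/\varepsilon)\rceil$. Gates may act on any pair of qubits. Our contributions are as follows:

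- **Logarithmic depth.** The Paldus transform has a Clifford+$T$ circuit of depth $\mathcal O(b)$ and size $d\,\mathrm{poly}(b)$ (Theorem 1).
- **Optimality.** Every circuit of one- and two-qubit gates for it has depth $\Omega(\log d)$ (Theorem 2).
- **Hardness.** One call to the transform and one to its inverse suffice to evaluate any $\mathsf{NC}^1$ function (Theorem 3).
- **Applications.** The upper bound carries over to the qubit Schur transform, spin projection, state preparation and decoherence-free encoding.

| Construction | Gates | Depth |
|---|---|---|
| Paldus, explicit rotations [2] | $\mathcal O(d^3)$ Toffoli | at least $d$ |
| Paldus, with arithmetic [2] | $d\,\mathrm{poly}(b)$ | $d\,\mathrm{poly}(b)$ |
| Qubit Schur [4] | $d\,\mathrm{poly}(b)$ | $\log d\cdot\mathrm{poly}(b)$ |
| **Both transforms, this work** | $d\,\mathrm{poly}(b)$ | $\mathcal O(b)$ |

The improvement is asymptotic. Our circuit uses $d\,\mathrm{poly}(b)$ ancillas, against $\mathcal O(\log d)$ in [2], and we claim no saving at $d=50$.

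Section II derives the identities behind the algorithm. Section III gives the circuit and the lower bounds, and Section IV gives applications. Appendix A bounds the discretisation errors, and Appendix B constructs the circuit primitives.

## II. Background

### A. The Gelfand–Tsetlin Basis

In the Jordan–Wigner encoding an orbital has state space $F=\mathbb C^4$. An element $g\in SU(2)$ acts on it by $\pi(g)$, which equals $g$ on the span of $|10\rangle,|01\rangle$ and fixes $|00\rangle$ and $|11\rangle$.

Let $V_\ell=\mathrm{Sym}^\ell\mathbb C^2$ be the irrep of spin $\ell/2$, with matrices $D^\ell(g)$. For $0\le u\le\ell$, its basis vector $|u\rangle$ is the normalised symmetric state with $u$ down spins.

A step vector $\mathbf d$ consists of $d$ steps $\mathbf d_k\in\{00,10,01,11\}$. The Hamming weight of $\mathbf d_k$ is the occupation of orbital $k$. Its first bit minus its second bit is $\ell_k-\ell_{k-1}$, where $\ell_k\ge0$ is twice the spin of the first $k$ orbitals and $\ell_0=0$.

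Each step defines an isometry $C_k:V_{\ell_k}\to V_{\ell_{k-1}}\otimes F$ that commutes with the action of $SU(2)$. The steps $00$ and $11$ append the corresponding basis state. The other two are given by Clebsch–Gordan coefficients:

$$
\begin{aligned}
\mathbf d_k=10:&\quad C_k|u\rangle=\sqrt{\tfrac{\ell_k-u}{\ell_k}}\,|u\rangle|10\rangle+\sqrt{\tfrac{u}{\ell_k}}\,|u-1\rangle|01\rangle,\\
\mathbf d_k=01:&\quad C_k|u\rangle=\sqrt{\tfrac{\ell_k+1-u}{\ell_k+2}}\,|u\rangle|01\rangle-\sqrt{\tfrac{u+1}{\ell_k+2}}\,|u+1\rangle|10\rangle .
\end{aligned}\tag{1}
$$

Omitting identity factors, the GT states are $\psi_{\mathbf d,u}=C_1C_2\cdots C_d|u\rangle$. They form an orthonormal basis of $F^{\otimes d}$ [2].

**Definition 1 (Quantum Paldus Transform [2]).** The transform is the isometry

$$U_P\,\psi_{\mathbf d,u}=|N\rangle|S\rangle|M\rangle|\mathbf d\rangle,\qquad N=|\mathbf d|,\quad 2S=\ell_d,\quad 2M=\ell_d-2u.$$

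A circuit $\tilde U$ implements it *with error $\varepsilon$* if $\|\tilde U(\psi\otimes|0\rangle)-U_P\psi\otimes|0\rangle\|\le\varepsilon$ for every unit vector $\psi$.

### B. Links and the Gauge Operator

A *link* is the space $L^2(\mathbb R^4)$. Write a point as $q=(\alpha,\beta)\in\mathbb C^2$, and put

$$r=|q|,\qquad Q=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad g=Q/r\in SU(2).$$

Take $L$ links with positions $1\le k(1)\le\dots\le k(L)\le d$. Several links may share a position.

**Definition 2 (Gauge Operator).** Let $\Gamma_k(g)$ apply $\pi(g)$ to each of the first $k$ orbitals. The gauge operator $W$ acts on the orbitals, controlled on the link coordinates, as

$$W(g_1,\dots,g_L)=\Gamma_{k(1)}(g_1)\cdots\Gamma_{k(L)}(g_L).$$

Thus orbital $k$ is rotated by a suffix of the product $g_1\cdots g_L$, namely the factors with $k(j)\ge k$.

**Lemma 1 (Gauging Identity).** Let $G_k$ be the ordered product of the $g_j$ at position $k$. Then

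$$W(g_1,\dots,g_L)\,\psi_{\mathbf d,u}=C_1D^{\ell_1}(G_1)\,C_2D^{\ell_2}(G_2)\cdots C_dD^{\ell_d}(G_d)|u\rangle.\tag{2}$$

*Proof.* The map $C_1\cdots C_k$ intertwines $D^{\ell_k}$ with $\pi^{\otimes k}$. Hence $\Gamma_k(G_k)\,C_1\cdots C_k=C_1\cdots C_k\,D^{\ell_k}(G_k)$. Apply this for $k=d,d-1,\dots,1$. ∎

The entries of $D^\ell(g)$ are spherical harmonics of degree $\ell$ on $S^3$. So, as a function of any link at position $k$, the state (2) is a harmonic of degree exactly $\ell_k$.

### C. Links as Harmonic Oscillators

A link carries four oscillators, with number operator $\mathcal N=\frac12(-\Delta+r^2-4)$ and vacuum $\omega=\pi^{-1}e^{-r^2/2}$. For integers $a\ge0$, define the normalised radial states

$$\rho_a=r^a\omega/\sqrt{(a+1)!}.$$

Index the entries of $Q$ by $\mu,\nu\in\{0,1\}$. The vectors $Q_{\mu\nu}\,\omega$ are orthonormal one-quantum states, so they define four modes $c_{\mu\nu}$. We write $\phi_n$ for the number state with occupations $n=(n_{00},n_{01},n_{10},n_{11})$.

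**Lemma 2 (Wigner Functions as Number States).** We have

$$Y^\ell_{uv}:=\sqrt{\ell+1}\,D^\ell_{uv}(g)\,\rho_\ell=\sum_w\sqrt{p_{\ell uv}(w)}\;\phi_n,\qquad p_{\ell uv}(w)=\frac{\binom uw\binom{\ell-u}{v-w}}{\binom\ell v},\tag{3}$$

where $n=(\ell-u-v+w,\;v-w,\;u-w,\;w)$.

*Proof.* As multiplication operators,

$$Q_{00}=c_{00}^\dagger+c_{11},\quad Q_{11}=c_{11}^\dagger+c_{00},\quad Q_{01}=c_{01}^\dagger-c_{10},\quad Q_{10}=c_{10}^\dagger-c_{01}.$$

For $\xi,\xi'\in\mathbb C^2$, the annihilation and creation parts of $\xi^TQ\xi'$ have commutator $2\xi_0\xi_1\xi_0'\xi_1'-2\xi_0\xi_1\xi_0'\xi_1'=0$. Therefore

$$(\xi^TQ\xi')^\ell\omega=\Big(\sum_{\mu\nu}\xi_\mu\xi'_\nu c^\dagger_{\mu\nu}\Big)^\ell\omega .$$

Comparing the coefficients of $\xi_0^{\ell-u}\xi_1^u\,\xi_0'^{\,\ell-v}\xi_1'^{\,v}$ gives

$$\sqrt{\tbinom\ell u\tbinom\ell v}\;r^\ell D^\ell_{uv}\,\omega=\sum_w\frac{\ell!}{\sqrt{\prod n_{\mu\nu}!}}\,\phi_n .$$

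Dividing by $\sqrt{\ell!\binom\ell u\binom\ell v}$ gives (3). ∎

Equation (3) requires the radial exponent to equal the degree. When the degree is unknown, we use the following statistics.

**Lemma 3 (Mismatched Radial States).** Measure $\mathcal N$ on $\rho_a$ times a normalised harmonic of degree $\ell$. Put $s=a+1$ and $y=\ell+1$. The outcome lies in $\{\ell,\ell+2,\dots\}$, and

$$\Pr(\mathcal N\ne\ell)\le\frac{(s-y)^2}{4s}.\tag{4}$$

For $s\ge2$, the variable $Z=s(2\mathcal N-s+2)$ satisfies

$$\mathbb E Z=y^2,\qquad\operatorname{Var}Z=\frac{(y^2-s^2)^2}{s-1}.\tag{5}$$

*Proof.* On harmonics of degree $\ell$, the operator $\mathcal N$ acts on the radial factor alone, as

$$\mathcal N_\ell=\tfrac12\Big(-\partial_r^2-\tfrac3r\partial_r+\tfrac{y^2-1}{r^2}+r^2-4\Big).$$

This radial oscillator has spectrum $\{\ell,\ell+2,\dots\}$ and ground state $\rho_\ell$. From $\mathcal N_a\rho_a=a\rho_a$ we obtain

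$$\mathcal N_\ell\,\rho_a=\Big(s-1+\frac{y^2-s^2}{2r^2}\Big)\rho_a .$$

For $s=1$ this is read as an identity of quadratic forms.

In the state $\rho_a$, the variable $r^2$ has the Gamma distribution with shape $s+1$. Hence $\mathbb E\,r^{-2}=1/s$, and $\operatorname{Var}r^{-2}=1/(s^2(s-1))$ for $s\ge2$. This gives (5), and also $\mathbb E(\mathcal N-\ell)=(s-y)^2/(2s)$. A nonzero value of $\mathcal N-\ell$ is at least $2$, so Markov's inequality gives (4). ∎

## III. The Quantum Paldus Transform in Logarithmic Depth

**Theorem 1.** The transform $U_P$ can be implemented with error $\varepsilon$ by a unitary Clifford+$T$ circuit of depth $\mathcal O(\log(d/\varepsilon))$, using $d\,\mathrm{polylog}(d/\varepsilon)$ gates and qubits.

The circuit first writes down the step vector without disturbing the GT state. It then uses that record to erase the orbital register.

Until Section III C we use Clifford gates, Toffoli gates and arbitrary phase gates $\mathrm{diag}(1,e^{i\theta})$. A circuit is *fast* if it has $\mathrm{poly}(b)$ gates and depth $\mathrm{polylog}(b)$. A *stage* is one of the following, on $d\,\mathrm{poly}(b)$ qubits:

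- a collection of fast circuits run in parallel;
- a reversible classical circuit of size $d\,\mathrm{poly}(b)$ and depth $\mathcal O(b)$.

Each real coordinate is stored on a grid of $\mathcal O(b)$ qubits. Let $P$ be the contraction that takes a wavefunction to its grid representation, defined in Appendix A. For a state $f$ of continuous and discrete registers, put

$$\|f\|_*=\|f\|+\max_i\big(\|x_if\|+\|\partial_if\|\big),$$

where $i$ runs over the real coordinates. The appendices prove the following.

**Proposition 1 (Primitives).** Fix constants $c$ and $c_0$, and let $L\le d\,\mathrm{poly}(b)$. There is a grid of $\mathcal O(b)$ qubits per coordinate on which each operation $O$ below has a circuit $\tilde O$ satisfying

$$\|\tilde OPf-POf\|\le2^{-cb}$$

for all unit vectors $f$ in its domain with $\|f\|_*\le2^{c_0b}$. Ancillas start and end in $|0\rangle$.

1. Prepare $\rho_a$ in a fresh link, controlled on an integer $a=\mathcal O(d)$.
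2. Apply $W$ or $W^\dagger$.
3. Coherently record $\min(\mathcal N,2d+2)$ for one link in a fresh register.
4. Map $\phi_n$ to the binary label $|n\rangle$, on states with $\mathcal N\le d$.
5. Prepare $\sum_w\sqrt{p_{\ell uv}(w)}\,|w\rangle$, controlled on $u,v\le\ell\le d$.
6. Prepare the following state, controlled on $\ell_k$ and $\mathbf d_k$:
$$\chi_k=\frac1{\sqrt{\ell_k+1}}\sum_{u,v,x}\langle v,x|C_k|u\rangle\;|v\rangle|x\rangle|u\rangle .$$

Primitive 2 takes $\mathcal O(1)$ stages, and the others are fast.

### A. Measuring the Step Vector

A *probe* takes one exponent $a_j$ for each link. It prepares the states $\rho_{a_j}$, applies $W$, records $\min(\mathcal N,2d+2)$ for every link, and applies $W^\dagger$.

Consider a probe of $\psi_{\mathbf d,u}$. After $W$, the state is $\prod_j\rho_{a_j}$ times the angular function (2). By Lemma 1, recording link $j$ acts only on its radial factor, through the operator $\mathcal N_{\ell_{k(j)}}$. Then $W^\dagger$, which commutes with radial operators, removes the angular function.

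The probe therefore restores $\psi_{\mathbf d,u}$ exactly. It leaves the links and their records in a state that is a product over $j$ and is independent of $u$. Each record is distributed as in Lemma 3, capped at $2d+2$.

Let $\mathcal A$ be the set of positive integers up to $2d+2$ with at most four significant binary digits. It has $\mathcal O(\log d)$ elements. For each integer $1\le y\le d+1$ it contains some $s$ with $y\le s<9y/8$, and we can take $s=y$ when $y\le16$. With $B=\mathcal O(b)$, the algorithm is:

1. At each position $k$, and for each $s\in\mathcal A$, take $B$ links with exponent $s-1$. Probe with all of these links at once.
2. From each record $\nu$ compute $Z=s(2\nu-s+2)$. Set $s'=\lfloor\sqrt{\max(Z,0)}\rfloor$, clipped to $[1,d+1]$.
3. Probe again with fresh links at the same positions, using the exponents $s'-1$.
4. Let $\hat\ell_k$ be the smallest record of the second probe at position $k$.
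5. Copy $\hat\ell_1,\dots,\hat\ell_d$ to an output register and reverse steps 1–4.

Each probe uses $L=\mathcal O(db^2)$ links.

**Proposition 2.** For every constant $c$, this algorithm implements

$$\psi_{\mathbf d,u}\mapsto\psi_{\mathbf d,u}\otimes|\ell_1,\dots,\ell_d\rangle$$

with operator-norm error $2^{-cb}$, in $\mathcal O(1)$ stages.

*Proof.* Fix $k$, put $y=\ell_k+1$, and choose $s\in\mathcal A$ as above. We claim that each of the $B$ trials with this $s$ gives the second record $\ell_k$ with probability at least $1/2$.

If $y\le16$, then $s=y$. The first record is $\ell_k$ by (4), so $s'=y$ and the trial always succeeds.

If $y>16$, then (5) bounds the standard deviation of $Z$ by

$$\frac{(17/64)\,y^2}{\sqrt{y-1}}\le0.275\,y^{3/2}.$$

By Chebyshev's inequality, $|Z-y^2|\le0.55\,y^{3/2}$ with probability at least $3/4$. On this event $\mathcal N<2y\le2d+2$, so the cap has no effect. Moreover,

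$$|s'-y|\le0.55\sqrt y+1\le0.8\sqrt y,\qquad s'\ge0.8\,y .$$

By (4), the second record then differs from $\ell_k$ with probability at most $0.64/3.2=1/5$. The trial succeeds with probability at least $3/5$, which proves the claim.

No record at position $k$ is ever below $\ell_k$, and the trials are independent. Hence $\hat\ell_k=\ell_k$ for all $k$, except with probability at most $\delta=d\,2^{-B}$.

Steps 1–4 define an ideal isometry $A\psi_{\mathbf d,u}=\psi_{\mathbf d,u}\otimes\Theta_{\mathbf d}$. On each such vector, copying the estimates differs from writing the true values by at most $2\sqrt\delta$ in norm. The error vectors are orthogonal, because their factors $\psi_{\mathbf d,u}$ are. The same bound therefore holds for every superposition.

It remains to pass to the grid. By Lemma 4, $W$ increases $\|\cdot\|_*$ by a factor $\mathcal O(d)$. Recording preserves each $\langle\mathcal N\rangle$, and $\|f\|_*$ is within a constant factor of $1+\max_j\langle\mathcal N_j\rangle^{1/2}$. Since $W^{\pm1}$ is used four times, every ideal intermediate state has $\|f\|_*\le\mathrm{poly}(d)$.

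There are $d\,\mathrm{poly}(b)=2^{\mathcal O(b)}$ primitives. By Proposition 1, the circuit $\tilde A$ for steps 1–4 can therefore be brought within any $\eta=2^{-\mathcal O(b)}$ of $PA$. Copying commutes with $P$, and $\tilde A^\dagger PA\psi$ is within $\eta$ of $\psi\otimes|0\rangle$. The total error is at most $2\eta+2\sqrt\delta$. ∎

*Remark.* As observed in [4], no fixed radial state turns harmonics of every degree into oscillator eigenstates. We avoid this obstacle because arbitrarily many links carry the same degree, and only one of them needs to succeed.

### B. Erasing the Orbital Register

The occupation of orbital $k$ and the difference $\ell_k-\ell_{k-1}$ determine $\mathbf d_k$. We compute all the steps in parallel. The state is now $\psi_{\mathbf d,u}$ together with records of $\mathbf d$ and the $\ell_k$.

Take one fresh link at each position $k$, prepare it in $\rho_{\ell_k}$, and apply $W$. Expanding (2) in matrix elements gives

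$$\sum_{\{u_k,v_k,x_k\}}\ \prod_{k=1}^d\frac{\langle v_{k-1},x_k|C_k|u_k\rangle}{\sqrt{\ell_k+1}}\ \ |x_1\cdots x_d\rangle\otimes\bigotimes_{k=1}^dY^{\ell_k}_{u_kv_k},\qquad v_0=0,\quad v_d=u.\tag{6}$$

On every link in parallel, we do the following:

1. Replace $\phi_n$ by its label $|n\rangle$.
2. Change variables from $n$ to $(\ell,u_k,v_k,w)$ as in Lemma 2, and clear $\ell$ against the stored $\ell_k$.
3. Erase $w$ with the inverse of primitive 5.

By (3), these steps map $Y^{\ell_k}_{u_kv_k}$ to $|u_k\rangle|v_k\rangle$, with no additional phase.

Now group the registers into triples $(v_{k-1},x_k,u_k)$, using a blank register for $v_0$. Each factor of the amplitude in (6) involves only one triple, so the state is

$$\chi_1\otimes\chi_2\otimes\cdots\otimes\chi_d\otimes|u\rangle .$$

Applying the inverse of primitive 6 to every triple leaves only $|u\rangle$ and the records.

Finally, we swap $\mathbf d$ into the blank orbital register and compute $N$, $S$ and $M$. We erase $u$ using $S$ and $M$. We erase the $\ell_k$ by recomputing them as prefix sums of $\mathbf d$. In the ideal model these operations send $\psi_{\mathbf d,u}$ exactly to $|N\rangle|S\rangle|M\rangle|\mathbf d\rangle$.

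### C. Gate Counts and Depth

*Proof of Theorem 1.* Section III B uses $\mathcal O(d)$ primitives, on ideal states with $\|f\|_*\le\mathrm{poly}(d)$. The sums and prefix sums form classical stages, using $\lceil\log_2d\rceil$ rounds of carry-save addition. By Propositions 1 and 2, we obtain $U_P$ with error $\varepsilon/2$ in $\mathcal O(1)$ stages.

Toffoli gates are exact Clifford+$T$ circuits of constant size, so only the phase gates remain. There are $d\,\mathrm{poly}(b)$ of them. They lie in $\mathrm{polylog}(b)$ layers, since classical stages contain none.

We use phase kickback [10]. Round each angle to $2\pi t/2^m$, with $m=\mathcal O(b)$. Give each phase gate its own register in the state

$$2^{-m/2}\sum_ye^{-2\pi iy/2^m}|y\rangle .$$

A controlled addition of $t$ modulo $2^m$ applies the phase and preserves this state. It has depth $\mathcal O(\log b)$ [11].

The register is in a product state. Each of its qubits can be prepared to error $2^{-\mathcal O(b)}$ by $\mathcal O(b)$ Clifford+$T$ gates [12]. We prepare all of them in parallel at the start and reverse the preparations at the end. Suitable constants make the added error at most $\varepsilon/2$.

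The total depth is $\mathcal O(b)+\mathrm{polylog}(b)=\mathcal O(b)$, and the size is $d\,\mathrm{poly}(b)$. ∎

### D. Lower Bounds

The following bound uses only one bit of the step vector, so it does not depend on the $N$, $S$ or $M$ registers.

**Theorem 2.** For $d\ge3$, every circuit of one- and two-qubit gates that implements $U_P$ with error $1/4$ has depth at least $\log_2(d-2)$. This holds for any number of ancillas.

*Proof.* Let $k$ be the largest odd integer with $k\le d$. Put singly occupied singlets on the orbital pairs $(1,2),\dots,(k-2,k-1)$, and an up spin on each remaining orbital. Then $\ell_{k-1}=0$ and $\mathbf d_k=10$ with certainty.

Apply a Pauli $Z$ to one qubit of any orbital $i<k$. This turns one singlet into the triplet with projection zero. By (1), the outcome $\mathbf d_k=01$ now has probability $1/3$.

In the approximate circuit, the second bit of $\mathbf d_k$ equals $1$ with probability at most $1/16$ in the first case. In the second case the probability is at least $(3^{-1/2}-1/4)^2>1/16$. The backward light cone of this output qubit therefore contains at least $k-1\ge d-2$ input qubits. At depth $t$ it contains at most $2^t$. ∎

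Light-cone arguments fail when unbounded fan-out is a single gate. The next result applies in that model too. It is a quantum version of the fact that bending a polygon along its diagonals composes rotations [13].

**Theorem 3.** Let $f$ be a function of $n$ bits in $\mathsf{NC}^1$. For some $d=\mathrm{poly}(n)$, there is a procedure of the following form:

1. Prepare each orbital in a state depending on one input bit.
2. Apply $U_P$, one layer of fixed single-qubit gates, and $U_P^\dagger$.
3. Measure the first orbital.

It accepts with probability below $0.01$ if $f=0$ and above $0.3$ if $f=1$. This remains true if $U_P$ is implemented with error $0.01$.

*Proof.* By Barrington's theorem [14], there are $\mathrm{poly}(n)$ elements of $A_5$, each determined by one input bit, whose product is the identity if $f=0$ and a fixed 5-cycle if $f=1$. Embed $A_5$ in $SO(3)$ and write each rotation as a product of two half-turns. This gives unit vectors $\mathbf n_1,\dots,\mathbf n_m$ such that

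$$R=(\mathbf n_m\cdot\boldsymbol\sigma)\cdots(\mathbf n_1\cdot\boldsymbol\sigma)$$

is, up to a phase, the identity or a fixed rotation of order five. A test spin perpendicular to the axis of that rotation is flipped with probability $0$ or at least $\sin^2(\pi/5)$, respectively.

All orbitals will be singly occupied. The test spin comes first and is followed by $m$ blocks. Block $k$ has $2T$ spins along $\mathbf n_k$ and, if $k>1$, a further $2T$ spins along $-\mathbf n_{k-1}$. Call this product state of the blocks $\Phi$. The total spin $\mathbf K_k$ of the first $k$ blocks has mean $T\mathbf n_k$, and each component has variance at most $Tm$.

Let $\hat S'_k$ be the spin quantum number of these $k$ blocks, and let $\hat S_k$ be that of the blocks together with the test spin. Each $\hat S_k$ is a linear function of the bits of $\mathbf d$. So step 2 can apply $\prod_ke^{-i\pi\hat S_k}$.

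Put $A_k=\mathbf K_k\cdot\boldsymbol\sigma+\frac12$, with $\boldsymbol\sigma$ acting on the test spin. Addition of angular momenta gives $\hat S_k=\hat S_k'+\frac12\operatorname{sgn}A_k$. Also, $\hat S_k'$ commutes with $A_j$ for every $j\ge k$. Hence

$$\prod_ke^{-i\pi\hat S_k}=E\,\operatorname{sgn}(A_m)\cdots\operatorname{sgn}(A_1),$$

where the unitary $E$ acts only on the blocks.

If $\varphi$ is a $\pm1$ eigenvector of $\mathbf n_k\cdot\boldsymbol\sigma$, the spectral theorem gives

$$\|(\operatorname{sgn}A_k\mp1)\,\varphi\otimes\Phi\|\le\tfrac2T\,\|(A_k\mp T)\,\varphi\otimes\Phi\|=\mathcal O(\sqrt{m/T}).$$

By linearity and telescoping, the final state for any test state $\varphi$ is within $\mathcal O(m^{3/2}T^{-1/2})$ of $R\varphi\otimes E\Phi$. A suitable $T=\mathcal O(m^3)$ makes this distance at most $0.01$.

We accept if the test spin has flipped. Including the two errors in $U_P$, the norm of the accepting component is at most $0.03$ or at least $\sin(\pi/5)-0.03$, respectively. ∎

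Fan-out circuits can copy the input and take a threshold of repeated runs in constant depth [15]. A polynomial-size, constant-depth fan-out circuit for $U_P$ would therefore give such circuits, with bounded error, for all of $\mathsf{NC}^1$. To our knowledge, no such simulation is known.

## IV. Applications

### A. The Qubit Schur Transform

**Corollary 1.** The Schur transform on $n$ qubits, in the sequentially coupled (Young–Yamanouchi) basis, has Clifford+$T$ circuits of depth $\mathcal O(\log(n/\varepsilon))$ and size $n\,\mathrm{polylog}(n/\varepsilon)$. For $1/\mathrm{poly}(n)\le\varepsilon\le1/4$, its optimal depth is $\Theta(\log n)$.

*Proof.* We use the embedding of [2]. Encode each qubit as $|10\rangle$ or $|01\rangle$ and apply Theorem 1. Every step is then $10$ or $01$, and decodes to one Yamanouchi bit. The register $N=n$ can be reset. The proof of Theorem 2 uses only singly occupied orbitals, so it applies as well. ∎

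### B. Spin Projection, State Preparation and Encoding

Several protocols of [2] consist of a constant number of calls to $U_P^{\pm1}$, with the labels set, copied or measured in between. Reversing our circuit implements $U_P^\dagger$ on the range of $U_P$ with the same error. This gives the following.

**Corollary 2.** Each of these tasks can be performed with error $\varepsilon$, in depth $\mathcal O(\log(d/\varepsilon))$ and size $d\,\mathrm{polylog}(d/\varepsilon)$:

- a projective measurement of the total spin, or of all $d$ prefix spins at once;
- preparation of any configuration state function $\psi_{\mathbf d,u}$, or of a superposition of them from the corresponding superposition of labels;
- conversion between step-vector labels and the decoherence-free subsystems of [2], in either direction.

## Appendix A: Discretisation

Let $K=2^\kappa$ and $h=\sqrt{2\pi/K}$. The grid consists of the points $ht$ with $-K/2\le t<K/2$, each at the centre of a cell of length $h$. On one coordinate, define

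$$(Pf)(t)=h^{-1/2}\int_{\text{cell }t}f .$$

On several coordinates, $P$ is the tensor product of these contractions.

The grid version $O_h$ of the Fourier transform is the Fourier transform modulo $K$. The grid version of a multiplication operator evaluates it at the grid points, with $g=I$ at $q=0$.

**Lemma 4.** Let $O$ be a Fourier transform in one coordinate, or its inverse, or a phase $e^{i\theta x_ix_j}$. Here $\theta$ is bounded and may be controlled by a discrete register. Then

$$\|O_hPf-POf\|=\mathcal O(h^{1/6})\|f\|_*,\qquad\|Of\|_*=\mathcal O(1)\|f\|_* .$$

For $O=W^{\pm1}$, the corresponding bounds are $\mathcal O(dLh)\|f\|_*$ and $\mathcal O(d)\|f\|_*$.

*Proof.* **Multiplication operators.** Let $\tilde x$ be the centre of the cell containing $x$. For multiplication by $m(x)$, the error is at most $\|(m(\tilde x)-m(x))f\|$. For a quadratic phase, the multiplier is $\mathcal O(h(1+|x_i|+|x_j|))$.

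For $W$, we have $\|g(\tilde q)-g(q)\|\le2h/|q|$, and each link acts on at most $d$ orbitals. The multiplier is therefore at most $2dh\sum_j|q_j|^{-1}$. Now apply Hardy's inequality in $\mathbb R^4$, which states that $\|f/|q|\|\le\|\nabla f\|$.

The bounds on $\|Of\|_*$ follow from the product rule. For $W$ we use $\|\nabla_jW\|=\mathcal O(d/|q_j|)$ and Hardy's inequality again.

**Fourier transform.** Write $O$ for the transform. It exchanges $\|xf\|$ and $\|\partial f\|$, so it preserves $\|f\|_*$. For a Schwartz function, let

$$(Sf)(t)=\sqrt h\sum_{l\in\mathbb Z}f(ht+lhK).$$

Poisson summation gives $O_hS=SO$ exactly. The term $l=0$ differs from $Pf$ by at most $h\|f'\|$ in norm. The remaining terms have norm $\mathcal O(h^{3/2}\sup|x^2f|)$.

For the $k$th Hermite function $e_k$, the ladder operators give $\|e_k'\|=\mathcal O(\sqrt{k+1})$ and

$$\sup|x^2e_k|^2\le2\|x^2e_k\|\,\|(x^2e_k)'\|=\mathcal O((k+1)^{5/2}).$$

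Since $e_k$ is an eigenvector of $O$, it follows that $\|(O_hP-PO)e_k\|=\mathcal O(h(k+1)^2)$.

On the span of $e_0,\dots,e_{m-1}$, the error operator thus has norm $\mathcal O(hm^{5/2})$. This operator bound is unaffected by other registers. The component of $f$ outside that span has norm $\mathcal O(m^{-1/2})\|f\|_*$. Take $m=\lceil h^{-1/3}\rceil$. The inverse transform is treated identically. ∎

## Appendix B: Circuits

### 1. Standard Components

We use three known facts.

- A Boolean circuit of fan-in two, size $s$ and depth $t$ is equivalent to one of fan-out two, size $\mathcal O(s)$ and depth $\mathcal O(t+\log s)$ [16]. Computing into fresh qubits and uncomputing makes it reversible within the same bounds.
- Arithmetic and elementary functions on $\mathcal O(b)$-bit numbers, to $\mathcal O(b)$ bits of precision, are fast (see [17]).
- The Fourier transform modulo $2^{\mathcal O(b)}$ is fast, with error $2^{-\mathcal O(b)}$ [18].

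The function $\log\Gamma$ at integers up to $2^{\mathcal O(b)}$ is also fast. We use a table for arguments of size $\mathcal O(b)$, and $\mathcal O(b)$ terms of Stirling's series otherwise.

A computed phase is applied by acting on all of its bits in parallel and then uncomputing them. Euler angles reduce a computed $SU(2)$ rotation to three such phases.

### 2. Products of Rotations

Multiplying $L$ rotations in a tree of ordinary multipliers has depth $\mathcal O(\log L\log b)$. On-line arithmetic [9] removes the second factor by passing on leading digits before later digits are known. We give the version that we need.

**Lemma 5.** Given $L\le2^{\mathcal O(b)}$ unit quaternions, all suffix products can be approximated within $2^{-cb}$ by a Boolean circuit of size $L\,\mathrm{poly}(b)$ and depth $\mathcal O(b)$.

*Proof.* Represent a number as $\sum_{i=0}^nx_i2^{-i}$, with integer digits $|x_i|\le3$ and $n=\mathcal O(b)$. A component $z$ of a quaternion product is a sum of four terms $\pm xy$. Assume that $|z|\le2$.

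Suppose that integers $I_t$ satisfy $|I_t-2^tz|\le1$ for $0\le t\le n$. Then $z_0=I_0$ and $z_t=I_t-2I_{t-1}$ are valid digits. They represent $z$ within $2^{-n}$, and they are determined by the residues $I_t\bmod8$.

To find such a residue, expand $2^tz$ into terms $\pm x_iy_j2^{t-i-j}$. Give each term the *lag* $r=t+11-\max(i,j)$. We discard three classes of terms:

- Terms with $i+j\le t-3$, which are multiples of $8$.
- Terms with $r<0$, whose absolute values sum to at most $144\cdot2^{-11}$.
- Terms with $r\ge0$ and $i+j>t+11+r$, whose absolute values also sum to at most $144\cdot2^{-11}$.

The error modulo $8$ is below $1/4$, and $\mathcal O(r+1)$ terms of each lag $r$ remain.

Store these terms as fixed-point words modulo $8$. A carry-save adder replaces three words by two with the same sum, in constant depth. Reduce the terms of each lag to two words. Then merge these pairs into a two-word accumulator, in order of decreasing lag.

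Finally, truncate both accumulator words to three fractional bits, add them and round. This takes constant depth and adds error below $1/4+1/2$. The result is a valid $I_t\bmod8$.

For some constant $\gamma$, a term of lag $r$ passes through depth at most $\gamma(r+1)$ in this computation, including the formation of output digits. Suppose that digit $i$ of every input is ready at time $T+\gamma i$. The terms of lag $r$ are then ready at time $T+\gamma(t+11-r)$. So $z_t$ is ready at time $T+\gamma t+12\gamma$. Each multiplication delays the digit stream by only a constant.

All suffix products can be formed in $\lceil\log_2L\rceil$ doubling rounds of at most $L$ multiplications each. The depth is $\mathcal O(\log L+n)$ and the size is $L\log L\cdot\mathrm{poly}(n)$.

A round changes the error $e$ in quaternion norm to at most $2e+e^2+2^{1-n}$. Thus $n=cb+\mathcal O(\log L+1)$ gives the required accuracy. It also ensures $|z|\le2$ throughout. ∎

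To apply $W$ on the grid, we compute each $g_j$ from $q_j$ and form the suffix products. We then rotate all orbitals in parallel and uncompute. Together with Lemma 4, this gives primitive 2.

### 3. State Preparation

The next lemma combines rejection sampling with amplitude amplification [19]. Parallel trials keep the number of rounds constant, an idea also used by Rosenthal [20].

**Lemma 6.** Let $\varphi_\lambda$ be vectors on $\mathcal O(b)$ qubits, indexed by $\mathcal O(b)$-bit strings $\lambda$, with norms $1+\mathcal O(\delta)$. Suppose that the support of $\varphi_\lambda$ has an injective encoding into $t=t(\lambda)=\mathcal O(b)$ bits such that

$$2^t\max_x|\varphi_\lambda(x)|^2\le\mathrm{poly}(b).$$

Suppose also that $t$, the amplitudes, the encoding, its inverse and the test for a valid code are fast to compute. Then $|\lambda\rangle|0\rangle\mapsto|\lambda\rangle\varphi_\lambda$ has a fast circuit with error $\mathrm{poly}(b)\,\delta+2^{-cb}$.

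*Proof.* It suffices to prepare the encoded state, since we can then decode it and erase the code. First suppose that $\varphi_\lambda$ is normalised. Choose a power of two $R=\mathrm{poly}(b)$ with $2^t\max|\varphi_\lambda|^2\le R/2$.

Apply $t$ Hadamard gates, and rotate a flag qubit with amplitude $\varphi_\lambda(x)\sqrt{2^t/R}$. This gives a fast circuit $A$ with

$$A|0\rangle=R^{-1/2}\varphi_\lambda|1\rangle+(1-1/R)^{1/2}\varphi^\perp|0\rangle$$

for some unit vector $\varphi^\perp$.

Run $R$ copies of $A$ in parallel. Mark the event that exactly one flag is set. On that event, compute the index of the successful copy and swap this copy into the first position. The marked component has norm $(1-1/R)^{(R-1)/2}$, and its index register is uniform and unentangled.

Apply Hadamard gates to the index and $A^\dagger$ to the other $R-1$ copies. The marked component in which all these registers are zero is

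$$(1-1/R)^{R-1}\,\varphi_\lambda|1\rangle .$$

Its amplitude is independent of $\lambda$ and exceeds $1/e>\sin(\pi/10)$. Use one more qubit to lower the amplitude to $\sin(\pi/10)$. Two rounds of amplitude amplification then raise it to exactly $1$. The reflections act on $\mathrm{poly}(b)$ qubits, so they are fast.

If $\varphi_\lambda$ is not normalised, each of the $\mathcal O(R)$ flag rotations differs from the normalised version by $\mathcal O(\delta)$. ∎

We apply the lemma to three families.

**The states $\chi_k$.** The index $v$ is determined by $(u,x)$. Encode the support by this pair, so that $2^t\le8(\ell_k+1)$. The squared amplitudes are at most $1/(\ell_k+1)$ and are given by (1). This gives primitive 6.

**Hypergeometric states.** The distribution $p_{\ell uv}$ is log-concave, with mode $w_*=\lfloor(u+1)(v+1)/(\ell+2)\rfloor$. Let $\mu=p(w_*)$ and $m=\lceil e/\mu\rceil$.

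We have $p(w_*\pm m)<\mu/e$, since otherwise $m+1$ values would sum to more than $1$. Log-concavity then gives $p(w_*\pm j)\le\mu e^{-j/m}$ for $j\ge m$. A window of length $\mathcal O(b/\mu)$ therefore carries all but $2^{-c'b}$ of the probability, for any chosen constant $c'$. Encoding $w$ by its offset in this window gives $2^t\mu=\mathcal O(b)$. This gives primitive 5.

**Radial states.** We need $\rho_a$ in dimension $m=4$. In dimension $m=2$ we need

$$\zeta_a(z)=z^ae^{-|z|^2/2}/\sqrt{\pi a!}.$$

In both cases we allow $a\le2^{\mathcal O(b)}$.

Put $r_0=\sqrt{a+1}$. By Stirling's formula, the probability density is $\mathcal O(r_0^{1-m})$. The variable $r^2$ has a Gamma distribution. By a Chernoff bound, the shell $|r-r_0|\le\tau$ carries all but $2^{-c'b}$ of the probability, for some $\tau=\mathcal O(b)$.

Both functions are Lipschitz with constant $\mathrm{poly}(a+1)$. On this shell we may therefore replace cell averages by point values, with error $h\,\mathrm{poly}(a+1,b)$.

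If $r_0\le2\tau$, encode a point of the shell by its position in an enclosing cube. Otherwise, encode it by three pieces of data:

- the index $i$ and sign of its first coordinate of largest modulus;
- its other coordinates $x'$, each of modulus at most $2r_0$;
- the offset of $|x_i|$ from a computed grid approximation to $\sqrt{\max(0,r_0^2-|x'|^2)}$.

Since $|x_i|\ge r_0/4$, the offset is at most $|r^2-r_0^2|/|x_i|+\mathcal O(h)=\mathcal O(\tau)$. Hence $2^th^m=\mathcal O(r_0^{m-1}\tau)$. In either case, $2^t$ times the largest squared grid amplitude is $\mathcal O(\tau^m)$.

Lemma 6 now gives fast preparation of $P\rho_a$ and $P\zeta_a$. In particular, it gives primitive 1.

### 4. Number States

Jain, Iyer, Somma, Bao and Jordan [21] gave a Hermite transform of polylogarithmic size, which prepares an oscillator eigenstate and then erases its label. We follow the same outline. Working with circular modes lets us obtain depth $\mathrm{polylog}(b)$.

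**Lemma 7.** Let $\Lambda=2^{\mathcal O(b)}$ be a power of two. On a sufficiently fine grid with $\kappa=\mathcal O(b)$, the map $|n\rangle\mapsto P\phi_n$, restricted to labels with all entries below $\Lambda$, has a fast circuit with operator-norm error $2^{-cb}$.

*Proof.* Consider one label $a<\Lambda$. Prepare $\zeta_a$ in a plane, controlled on $a$, and Fourier transform the label. This gives

$$\Lambda^{-1/2}\sum_te^{2\pi iat/\Lambda}|t\rangle\otimes\zeta_a .$$

Controlled on $t$, apply the rotation $f(z)\mapsto f(e^{-2\pi it/\Lambda}z)$. This cancels the phase, and Hadamard gates then reset the label.

A rotation of the plane is a product of four rotations through at most $\pi/2$. Each of these is a product of three shears with coefficients of modulus at most $1$. A shear is a quadratic phase conjugated by a Fourier transform in one coordinate.

The state $\zeta_a$ has $a$ quanta in one circular mode of the plane and none in the other. Applying the procedure to all four labels therefore gives a number state of eight modes, four of which are empty.

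A fixed unitary mixing of the modes sends the four loaded modes to the $c_{\mu\nu}$ of one link. It sends the empty modes to a second link. This mixing is a Gaussian unitary. It is therefore a fixed finite product of one-coordinate Fourier transforms and quadratic phases, up to a fixed phase that we correct [22, Chapter 4]. The second link is now in the state $\rho_0$, which we erase by reversing its preparation.

We have used $\mathcal O(1)$ operations of the kinds covered by Lemma 4, on states with $\|f\|_*=\mathcal O(\sqrt\Lambda)$. The discretisation error for each label is $\mathrm{poly}(\Lambda,b)\,h^{1/6}$. Passing to the operator norm on the $\Lambda^4$ labels costs a factor of at most $\Lambda^2$. Both this error and the errors of the fast subroutines can be made sufficiently small with $\mathcal O(b)$ bits. ∎

The inverse of this circuit is primitive 4. For primitive 3, we apply the inverse, record $\min(\sum n_{\mu\nu},2d+2)$, and apply the circuit again. The component of $f$ with $\mathcal N\ge\Lambda$ has norm $\mathcal O(\|f\|_*/\sqrt\Lambda)$.

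Given $c$ and $c_0$, we first choose $\Lambda=2^{\mathcal O(b)}$ to make this last error small enough. We then choose $\kappa=\mathcal O(b)$, and finally the precision of the arithmetic. This completes the proof of Proposition 1. ∎
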